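# A short proof of the David–Scott theorem on perturbed isoradial graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Scott computed the response of three discrete determinants to two distant deformations of an isoradial Delaunay graph, and found the scaling limit of this response for two of them. We give a short, self-contained proof. We differentiate Kenyon's integral for the Green function exactly before estimating it, so no asymptotic expansion of the Green function is needed. All three operators are then handled by one 2×2 trace. The error constants do not depend on the graph.

## 1. Setting and results

A *Delaunay graph* is a locally finite tiling of $\mathbb C$ by convex cyclic polygons, such that no open circumdisc contains a vertex and distinct faces have distinct circumcircles. A *completion* is a triangulation obtained by adding diagonals of faces, called *chords*.

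For an oriented edge $e=(u,v)$, let $R_n,R_s$ be the circumradii of the faces on its left and right. Let $\theta_n,\theta_s\in(-\pi/2,\pi/2)$ be the angles at $u$ between $e$ and the two circumcentres, each positive when the centre is on the same side of $e$ as its face. In a triangle, $\theta_n$ is $\pi/2$ minus the angle opposite $e$. Put $\theta=(\theta_n+\theta_s)/2$. By Delaunay's classical criterion, a triangulation completes the Delaunay graph of its vertices exactly when $\theta\ge0$ on every edge. The chords are then the edges with $\theta=0$.

The Laplace–Beltrami operator $\Delta$, the Kähler operator $\mathcal D$ and the conformal Laplacian $\Delta^c$ have the form $\mathcal O\phi(u)=\sum_{v\sim u}c(u,v)(\phi(u)-\phi(v))$, with respective weights

$$
c=\frac{\tan\theta_n+\tan\theta_s}{2},\qquad
c=\frac{\tan\theta_n+i}{2R_n^2}+\frac{\tan\theta_s-i}{2R_s^2},\qquad
c=\tan\theta .
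$$

They are Hermitian. Chords have weight zero, so the operators may be computed on any completion.

Fix an *isoradial* Delaunay graph $\Gamma$, scaled so that all circumradii equal 1. We assume neither periodicity nor any bound on the angles. On $\Gamma$ we have $\theta_n=\theta_s>0$, so the three operators equal one operator $\Delta_0$. Let $G$ be Kenyon's Green function of $\Delta_0$, recalled in §2.

For a triangle $f$, write $A(f)$ for its area and $z_f$ for its circumcentre. Let $\nabla\phi(f)$ and $\bar\nabla\phi(f)$ be the derivatives $\partial$ and $\bar\partial$ of the affine interpolant of $\phi$ on $f$. Put $D_f\phi=(\nabla\phi(f),\bar\nabla\phi(f))^{\mathsf T}$.

Let $F$ be a finitely supported complex function on the vertices. A *threshold* for $F$ is a number $\tilde\epsilon_F>0$ such that, for $0<\epsilon<\tilde\epsilon_F$, the points $v+\epsilon F(v)$ are distinct and their Delaunay graph has a constant edge set containing that of $\Gamma$. The *lattice closure* of $\operatorname{supp}F$ is the set of vertices of the faces that meet it.

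Given two such functions $F_1,F_2$ and $\epsilon=(\epsilon_1,\epsilon_2)$, let $\Gamma_\epsilon$ be the Delaunay graph of the points $v+\epsilon_1F_1(v)+\epsilon_2F_2(v)$. Let $\mathcal O(\epsilon)$ be one of its three operators. The matrix $\mathcal O(\epsilon)-\Delta_0$ has finitely many nonzero entries, and the change of $\log\det\mathcal O$ is

$$L_{\mathcal O}(\epsilon)=\log\det\big(I+(\mathcal O(\epsilon)-\Delta_0)G\big).$$

Its expansion in traces is the series used in [DS]. Write $\partial_j$ for the right derivative in $\epsilon_j$ at $\epsilon=0$, and $\mathcal O_j=\partial_j\mathcal O$.

**Theorem 1.** *Suppose that no face of $\Gamma$ meets both $\operatorname{supp}F_1$ and $\operatorname{supp}F_2$.*

**(a)** *There are $\epsilon_*>0$ and a completion $T$ of $\Gamma$ which, when displaced, completes $\Gamma_\epsilon$ for all $\epsilon\in[0,\epsilon_*)^2$. For any such $T$ and $\epsilon_*$, all three functions $L_{\mathcal O}$ are real-analytic on $[0,\epsilon_*)^2$. If the lattice closures of the supports are disjoint, one may take $\epsilon_*=\min(\tilde\epsilon_{F_1},\tilde\epsilon_{F_2})$ for any thresholds.*

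**(b)** *For $\mathcal O=\Delta$ and $\mathcal O=\mathcal D$, we have $\partial_1\partial_2L_{\mathcal O}=-\operatorname{tr}(\mathcal O_1G\mathcal O_2G)$. If the supports are at distance at least 32, then*

$$
\partial_1\partial_2L_{\mathcal O}
=-\frac2{\pi^2}\sum_{f,g}A(f)A(g)\left(\operatorname{Re}\frac{\bar\nabla F_1(f)\,\bar\nabla F_2(g)}{(z_f-z_g)^4}
+O\Big(\frac{|D_fF_1|\,|D_gF_2|}{|z_f-z_g|^5}\Big)\right). \tag{1}
$$

*Here $f$ and $g$ run over the triangles of $T$ meeting $\operatorname{supp}F_1$ and $\operatorname{supp}F_2$ respectively. The implied constant is absolute.*

**(c)** *Regard each chord $e$ of $T$ as a complex vector. Let $z_e$ be the centre of its face, and put $\alpha_j(e)=\tan^2\theta_n(e)\,\partial_j\theta(e)\ge0$. For $\mathcal O=\Delta^c$, one must add to (1) the anomalous terms*

$$
\begin{aligned}
&-\frac1{2\pi^2}\sum_{e,g}\alpha_1(e)A(g)\operatorname{Re}\frac{e^2\,\bar\nabla F_2(g)}{(z_e-z_g)^4}
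-\frac1{2\pi^2}\sum_{f,e}\alpha_2(e)A(f)\operatorname{Re}\frac{e^2\,\bar\nabla F_1(f)}{(z_f-z_e)^4}\\
&-\frac1{4\pi^2}\sum_{e,e'}\alpha_1(e)\alpha_2(e')\Big(\operatorname{Re}\frac{ee'}{(z_e-z_{e'})^2}\Big)^2 .
\end{aligned}\tag{2}
$$

*Each summand carries an error as in (1), with $\alpha_j(e)|e|^2$ in place of $A(f)|D_fF_j|$. Without these terms, (1) is false for $\Delta^c$ in general.*

**Theorem 2.** *Let $F_1,F_2\in C^2(\mathbb C)$ have disjoint compact supports, and deform $\Gamma$ by $F_{j,\ell}(v)=\ell F_j(v/\ell)$. For $\mathcal O=\Delta$ and $\mathcal O=\mathcal D$, as $\ell\to\infty$,*

$$
\partial_1\partial_2L_{\mathcal O}=-\frac2{\pi^2}\iint\operatorname{Re}\frac{\bar\partial F_1(x)\,\bar\partial F_2(y)}{(x-y)^4}\,d^2x\,d^2y+O(1/\ell),
$$

*uniformly in $\Gamma$.*

These are Theorems 1 and 2 of David and Scott [DS], with the error terms made explicit. Two points of wording differ.

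* Theorem 1 of [DS] says "disjoint supports", while its proof (§6.2.1) assumes disjoint lattice closures at large distance. Some separation is necessary: if a face meets both supports, (1) divides by zero.
* The display in Theorem 2 of the arXiv version has the prefactor $1/\pi^2$. This is a misprint for $-2/\pi^2$, the value obtained in its proof (§7.3).

### Previous work and what is new

Kenyon [K] found the integral formula for $G$ and obtained its leading asymptotics by Laplace's method; see also [B, CS] for graphs with bounded angles. David and Eynard [DE] introduced $\mathcal D$.

To my knowledge, the only previous proof of Theorems 1 and 2 is that of [DS]. It expands $G$ in terms of odd power sums of the steps of a path and bounds these sums. It then differentiates the expansion term by term, using a bound on Schur polynomials, and treats the three operators in turn.

The contribution here is a simpler proof, based on two observations.

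1. On a triangle, the derivatives $\nabla,\bar\nabla$ of Kenyon's integrand have a closed form, (5). The leading term of one Laplace integral then suffices. No remainder is ever differentiated. This matters for uniformity, because the entries of $\nabla$ are unbounded on thin triangles.
2. All three cross terms are cases of one 2×2 trace, (10). For $\Delta$ and $\mathcal D$ the matrices involved are triangular, so the circumradii drop out.

We also prove that the determinants do not vanish, as analyticity on the whole square requires. We establish the anomaly with an example that moves only two vertices. No result of [DS] is used, and the auxiliary facts known before are credited and reproved.

In §§2–3, $C$ and all implied constants are absolute.

## 2. The Green function

Joining each circumcentre of $\Gamma$ to the vertices of its face gives a tiling by rhombi of side 1. For vertices $x,y$ of this tiling, list the unit steps of a path from $x$ to $y$ and cancel opposite pairs. Call the resulting multiset $S(x,y)$. Its sum is $y-x$. All half-planes below are bounded by lines through 0.

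**Lemma 3.** *$S(x,y)$ does not depend on the path, and it lies in an open half-plane.*

This is known ([BMS] for finitely many slopes, and [DS, §2.2]). We prove it by stretching train tracks, an operation from [KS].

*Proof.* A *track* is a maximal chain of rhombi glued along mutually parallel sides, its *ties*. Its midline advances strictly in the direction perpendicular to the ties. By local finiteness, the midline is a simple curve going to infinity at both ends, so it cuts the plane in two.

Let $T_1,\dots,T_n$ be the tracks separating $x$ from $y$. Let $\chi_k$ be the indicator of the side of $T_k$ containing $y$, and let $a_k$ be the tie vector pointing to that side. The steps of any path are $a_1,\dots,a_n$ together with opposite pairs. This proves the first claim.

Let $x\ne y$ and $\lambda_1,\dots,\lambda_n>0$. The map $\Phi(v)=v+\sum_k(\lambda_k-1)\chi_k(v)a_k$ sends the corners of each rhombus to those of a parallelogram with the same edge directions. Its piecewise affine extension is therefore a local homeomorphism of the plane. It is at bounded distance from the identity, so it is a covering map, hence injective. Thus $\sum\lambda_ka_k=\Phi(y)-\Phi(x)\neq0$.

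These sums form a convex cone missing 0, so the $a_k$ lie in a closed half-plane. Once opposite pairs are cancelled, they lie in an open one. ∎

Define

$$\psi_a(w)=\frac{a-w}{a+w},\qquad E_S=\prod_{s\in S}\psi_s,\qquad E_{xy}=E_{S(x,y)}.$$

Since $\psi_{-a}=1/\psi_a$, the function $E_{xy}$ is the product of the $\psi_a$ along any path.

For vertices $u,v$ of $\Gamma$, the number of steps is even, so $E_{uv}(0)=E_{uv}(\infty)=1$. Call a unit vector $\eta$ *admissible* for $(u,v)$ if some open half-plane contains both $\eta$ and $S(u,v)$. Kenyon's contour integral for $G$, collapsed onto its branch cut, reads

$$
4\pi G(u,v)=\int_0^{\infty\eta}(E_{uv}(w)-1)\frac{dw}w=2\operatorname{Re}J(u,v),
\qquad J(u,v)=\int_0^{\eta}(E_{uv}(w)-1)\frac{dw}w. \tag{3}
$$

The integrals run along the ray through $\eta$. An open half-plane containing $S(u,v)$ contains no pole of $E_{uv}$, so every admissible $\eta$ gives the same value of $G$ as the direction of $v-u$. The second equality follows from $\psi_a(\eta/t)=-\overline{\psi_a(t\eta)}$ for $t>0$. Clearly $G$ is real and symmetric, and $G(u,u)=0$.

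Since [K] is written for periodic graphs, we check that $\Delta_0G=I$ in general. Let $v'=v+a+b$ be a neighbour of $v$, where $a$ and $b=ae^{2i\theta}$ are the sides of their rhombus. Then

$$\tan\theta\;\frac{E_{uv'}-E_{uv}}{w}=2iE_{uv}\Big(\frac1{a+w}-\frac1{b+w}\Big).$$

A step $a$ either adds $a$ to $S(u,\cdot)$ or deletes $-a$, and likewise for $b$. So one of the four multisets at the corners of the rhombus contains the other three. If $v\ne u$, the direction of $v-u$ is therefore admissible for every $(u,v')$, and the right side telescopes to 0 around $v$. If $v=u$, integration gives $\tan\theta\,G(u,v')=-\theta/\pi$, and the angles $\theta$ around $u$ sum to $\pi$.

## 3. The key estimate

For triangles $f,g$ of a completion of $\Gamma$, define the 2×2 matrix

$$K(f,g)=D_fGD_g^*=\begin{pmatrix}\nabla_f\bar\nabla_gG&\nabla_f\nabla_gG\\ \bar\nabla_f\bar\nabla_gG&\bar\nabla_f\nabla_gG\end{pmatrix}.$$

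The subscripts $f$ and $g$ refer to the first and second variable of $G$.

**Proposition 4.** *If $d=|z_f-z_g|\ge30$, then*

$$K(f,g)=\begin{pmatrix}0&k\\ \bar k&0\end{pmatrix}+O(d^{-3}),\qquad k=-\frac1{4\pi(z_f-z_g)^2}. \tag{4}$$

We need three elementary bounds on a finite product.

**Lemma 5.** *Let $S$ consist of $n$ unit vectors with arguments in $[-\gamma,\gamma]$, where $0\le\gamma<\pi/2$. Suppose their sum $\sigma$ has $\operatorname{Im}\sigma\ge0$. For $w=te^{i\gamma/2}$ with $0\le t<1$:*

1. $|E_S(w)|\le e^{-t|\sigma|/\sqrt2}$;
2. $|E_S(w)|\le(5|w-e^{i\gamma}|)^n$;
3. $\log E_S(w)=-2w\bar\sigma+O(t^3|\sigma|)$ *if $t\le1/2$.*

*Proof.* (1) Put $\tau=2t/(1+t^2)$, $x_s=\operatorname{Re}(se^{-i\gamma/2})$ and $y=\sin(\gamma/2)$. Then

$$-\log|\psi_s(w)|=\operatorname{artanh}(\tau x_s)=\tau x_s+\rho(x_s),$$

where $\rho(x)=\operatorname{artanh}(\tau x)-\tau x$ is odd, nondecreasing, and convex on $[0,1]$.

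Since $\gamma/2<\pi/4$, we have $x_s\ge y(\operatorname{Re}s+\operatorname{Im}s)$. If $\operatorname{Im}s\ge0$, then $x_s\ge y$. Otherwise $x_s\ge y\operatorname{Im}s$. In both cases $\rho(x_s)\ge\rho(y)\operatorname{Im}s$, using convexity in the second. Hence $\sum\rho(x_s)\ge0$, and

$$-\log|E_S(w)|\ge\tau\operatorname{Re}(\sigma e^{-i\gamma/2})\ge t|\sigma|/\sqrt2,$$

because $\arg\sigma\in[0,\gamma]$.

(2) The angle between $s$ and $e^{i\gamma/2}$ is at most $3\gamma/2<3\pi/4$, so $|s+w|\ge1/\sqrt2$. The identity $|e^{i\varphi}-t|^2=(1-t)^2+4t\sin^2(\varphi/2)$ gives $|s-w|\le3|e^{i\gamma}-w|$. Finally $3\sqrt2<5$.

(3) The function $r(s)=\log\psi_s(w)+2w\bar s$ on the unit circle is odd. It and its angular derivative are $O(t^3)$. Thus $r(s)-r(i)\operatorname{Im}s$ vanishes at $\pm i$, and is $O(t^3\operatorname{Re}s)$ on the right half-circle. Sum over $S$. ∎

*Proof of Proposition 4.* Write the vertices of $f$ as $u=z_f-a$ with $a\in\{a_1,a_2,a_3\}$, and those of $g$ as $v=z_g+b$ with $b\in\{b_1,b_2,b_3\}$. With $S_0=S(z_f,z_g)$ we have $E_{uv}=\psi_aE_{S_0}\psi_b$.

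**Step 1: exact differentiation.** Let $c_0+c_1b+c_2\bar b$ interpolate $b\mapsto\psi_b(w)$ at $b_1,b_2,b_3$. Since $\bar b_j=1/b_j$, comparing roots and leading coefficients gives the polynomial identity

$$(b+w)(c_1b^2+c_0b+c_2)-b(b-w)=c_1\prod_j(b-b_j).$$

Set $b=-w$, and then $b=0$. With $P_g(w)=\prod_j(1+w\bar b_j)$, we get

$$\nabla_g\psi_b=\frac{2w^2}{b_1b_2b_3\,P_g(w)},\qquad \bar\nabla_g\psi_b=-\frac{2w}{P_g(w)}. \tag{5}$$

The same formulas hold on $f$ with the $a_j$ and with opposite signs. Put $U=E_{S_0}/(P_fP_g)$. Then

$$\bar\nabla_f\bar\nabla_gE=-4w^2U, \tag{6}$$

and for $|w|\le1$ the other three mixed derivatives of $E$ have modulus at most $4|w|^3|U|$.

**Step 2: one ray for all nine pairs.** For each of the six vectors $-a_j,-b_j$ in turn, delete one copy from $S_0$ if there is one. The remaining multiset $S$ is contained in all nine multisets $S(u,v)$. Its sum $\sigma$ is within 6 of $z_g-z_f$, so its size satisfies $n\ge|\sigma|\ge4d/5\ge24$.

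Statement (4) is invariant under rotations and reflections. By Lemma 3 we may therefore assume that $S$ spans the cone $\{|\arg z|\le\gamma\}$ with $\gamma<\pi/2$, and that $\operatorname{Im}\sigma\ge0$. Then $\eta=e^{i\gamma/2}$ is admissible for all nine pairs. From now on $w=t\eta$ with $0\le t<1$.

**Step 3: decay of $U$.** The function $U/E_S$ is a quotient of at most six factors of the form $1+cw$, $|c|=1$, by at most twelve such factors. By (6), $w^2U/E_S$ is a linear combination of the nine functions $E_{uv}/E_S$. So each pole of $U/E_S$ is a point $-s$ with $s$ in some $S(u,v)$.

By Lemma 3, such a point lies outside the cone of $S$. It is therefore at distance at least $\delta=|w-e^{i\gamma}|$ from $w$. After cancelling common factors we obtain $|U/E_S|\le C\delta^{-12}$.

Lemma 5(1,2) and $n\ge24$ give $|E_S|^{1/2}\le|E_S|^{12/n}\le(5\delta)^{12}$. Hence, by Lemma 5(1),

$$|U(w)|\le C|E_S(w)|^{1/2}\le Ce^{-td/4}. \tag{7}$$

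**Step 4: the leading term.** For $t\le1/2$, Lemma 5(3) gives $\log U=-2w\bar\sigma+O(t+t^3d)$. Also $|e^{-2w\bar\sigma}|\le e^{-td}$ on the whole ray. Using (7) and $|e^X-e^Y|\le|X-Y|\max(|e^X|,|e^Y|)$, we get

$$|U(w)-e^{-2w\bar\sigma}|\le C(t+t^3d)e^{-td/4}.$$

For $1/2\le t<1$ this bound follows directly from (7). By (6),

$$\bar\nabla_f\bar\nabla_gJ=-4\int_0^\eta wU\,dw=-4\int_0^{\infty\eta}we^{-2w\bar\sigma}dw+O(d^{-3})=-\frac1{\bar\sigma^2}+O(d^{-3}).$$

The other three mixed derivatives of $J$ are $O\big(\int_0^1t^2e^{-td/4}dt\big)=O(d^{-3})$. Now (4) follows from $4\pi G=J+\bar J$ and $\sigma=z_g-z_f+O(1)$. ∎

## 4. Proof of Theorem 1(a)

**The triangulation.** First take a single function $F$. Only finitely many faces move. For small $\epsilon$ they stay strictly convex, and the edges of $\Gamma$ keep $\theta>0$ however these faces are triangulated. Give each displaced face a Delaunay triangulation of its own vertices. Then $\theta\ge0$ everywhere, so this completes $\Gamma_\epsilon$.

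The moving faces have finitely many triangulations, and their angles $\theta$ are analytic in $\epsilon$. So all these angles have constant sign, or vanish identically, on some interval $(0,\tilde\epsilon_F)$. Thus thresholds exist. Below any threshold the faces are combinatorially constant, so one completion serves for all $\epsilon$.

For two functions, let $T$ agree with the completion for $F_j$ on the faces meeting $\operatorname{supp}F_j$. Each triangle, and the angle $\theta$ of each chord, depends on at most one parameter. The edges of $\Gamma$ keep $\theta>0$ near $\epsilon=0$, so some $\epsilon_*>0$ works. If the lattice closures are disjoint, every $\theta$ depends on at most one parameter, so $\min(\tilde\epsilon_{F_1},\tilde\epsilon_{F_2})$ works.

**The energy.** For finitely supported $\phi$, let $Q(\phi)=\langle\phi,\mathcal O(\epsilon)\phi\rangle$. Put $\kappa=0$ for $\Delta$ and $\kappa=2$ for $\mathcal D$. A counterclockwise triangle $f$ with circumradius $R$ contributes to $Q(\phi)$ the amount

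$$R^{-\kappa}\sum_{(u,v)\subset\partial f}\Big(\tfrac12\tan\theta_n\,|\phi(u)-\phi(v)|^2+\operatorname{Im}\big(\overline{\phi(u)}\phi(v)\big)\Big).$$

The first terms sum to $2A(|\nabla\phi|^2+|\bar\nabla\phi|^2)$, by the cotangent formula. The second terms sum to twice the signed area of $\phi(f)$, which is $2A(|\nabla\phi|^2-|\bar\nabla\phi|^2)$. So, as in [DE],

$$Q(\phi)=4\sum_fA(f)R(f)^{-\kappa}|\nabla\phi(f)|^2, \tag{8}$$

with all quantities computed on the displaced triangles. For $\Delta^c$ we have $Q(\phi)=\sum_{uv}\tan\theta\,|\phi(u)-\phi(v)|^2$. In each case $Q$ is a sum of nonnegative local terms.

**Analyticity.** The entries of $B=\mathcal O(\epsilon)-\Delta_0$, computed on $T$, are analytic on $[0,\epsilon_*)^2$. The determinant $\det(I+BG)$ is real, because $B$ and $G$ are Hermitian, and it equals 1 at $\epsilon=0$. It remains to show that it never vanishes.

Suppose $\xi+BG\xi=0$ with $\xi$ finitely supported, and put $h=G\xi$. Then $\mathcal O(\epsilon)h=0$. Since $B$ is Hermitian and kills constants, $\sum_v\xi(v)=0$. So $h$ is a finite combination of differences $G(u,\cdot)-G(u',\cdot)$ along edges. By Proposition 4, its piecewise affine interpolant has gradient $O(|z|^{-2})$. Hence $h$ has a limit at infinity, which we subtract.

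Let $\chi$ be a $(1/r)$-Lipschitz cutoff, equal to 1 on $\{|z|\le r\}$ and to 0 on $\{|z|\ge2r\}$. For large $r$ it varies only along undeformed edges, so

$$Q(\chi h)=Q(\chi h)-\operatorname{Re}\langle\chi^2h,\mathcal O(\epsilon)h\rangle=\sum_{uv}\tan\theta\,(\chi(u)-\chi(v))^2\operatorname{Re}\big(\overline{h(u)}h(v)\big).$$

Here $\tan\theta\,|u-v|^2$ is twice the area of the rhombus of $uv$. The sum is therefore $O(\sup_{|v|\ge r-2}|h(v)|^2)$, which tends to 0. So every local term of $Q$ vanishes on $h$.

For $\Delta^c$, this makes $h$ constant on the connected graph $\Gamma_\epsilon$. For $\Delta$ and $\mathcal D$, it gives $h=c_0+c_1\bar z$ on each displaced triangle. The constants are the same throughout, since adjacent triangles share two vertices. As $h\to0$, we get $h=0$ in every case, and so $\xi=\Delta_0h=0$. ∎

## 5. Proof of Theorem 1(b) and (c)

Under the hypotheses of (b) and (c), each local term of $Q$ depends on at most one parameter. Hence $\partial_1\partial_2\mathcal O=0$, and $\partial_1\partial_2L_{\mathcal O}=-\operatorname{tr}(\mathcal O_1G\mathcal O_2G)$.

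**One trace formula.** We show below that, for each operator,

$$\mathcal O_j=4\sum_xD_x^*M_j(x)D_x,\qquad M_j=\begin{pmatrix}p_j&-\bar\nu_j\\-\nu_j&q_j\end{pmatrix}. \tag{9}$$

Here $x$ runs over the triangles and chords inside the faces meeting $\operatorname{supp}F_j$. For a chord $e$, the symbol $D_e$ means $D_f$ for one adjacent triangle $f$; note that $z_f=z_e$.

Granting (9), cyclicity of the trace gives

$$\operatorname{tr}(\mathcal O_1G\mathcal O_2G)=16\sum_{x,y}\operatorname{tr}\big(M_1(x)K(x,y)M_2(y)K(x,y)^*\big).$$

If the supports are at distance at least 32, then $Z=z_x-z_y$ satisfies $|Z|\ge30$. Insert (4) and use

$$M_j\begin{pmatrix}0&k\\\bar k&0\end{pmatrix}=\begin{pmatrix}-\bar\nu_j\bar k&p_jk\\q_j\bar k&-\nu_jk\end{pmatrix}.$$

The result is

$$\partial_1\partial_2L_{\mathcal O}=-\frac1{\pi^2}\sum_{x,y}\left(2\operatorname{Re}\frac{\nu_1\nu_2}{Z^4}+\frac{p_1q_2+q_1p_2}{|Z|^4}+O\Big(\frac{\|M_1\|\,\|M_2\|}{|Z|^5}\Big)\right), \tag{10}$$

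where quantities with index 1 are evaluated at $x$ and those with index 2 at $y$. It remains to find the matrices $M_j$.

**The operators $\Delta$ and $\mathcal D$.** Each triangle moves by an affine map. Its Jacobian and the chain rule give

$$\partial_jA=2A\operatorname{Re}\nabla F_j,\qquad \partial_j(\nabla\phi)=-\nabla F_j\,\nabla\phi-\overline{\bar\nabla F_j}\;\bar\nabla\phi .$$

Differentiating (8) therefore gives (9), with only triangles contributing and

$$\nu_j=A\,\bar\nabla F_j,\qquad p_j=A\,\partial_j(R^{-\kappa}),\qquad q_j=0.$$

The circumradius is the product of the side lengths divided by $4A$. The logarithmic derivatives of the side lengths and of $A$ are $O(|D_fF_j|)$, so $\|M_j(f)\|\le CA(f)|D_fF_j|$. Since $q_1=q_2=0$, the middle term of (10) vanishes, whatever $p_j$ is. This proves (b). The argument works for every real $\kappa$, with a constant depending on $\kappa$.

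**The operator $\Delta^c$.** On every edge of $T$ we have $\theta_s=\pm\theta_n$ at $\epsilon=0$. So the weights of $\Delta^c$ and $\Delta$ have derivatives $\sec^2\theta\;\partial_j\theta$ and $\sec^2\theta_n\;\partial_j\theta$ respectively.

These agree on the edges of $\Gamma$. On a chord $e=v-u$ we have $\theta=0$, and their difference is $-\alpha_j(e)$. Thus each chord adds to $\partial_jQ(\phi)$ the term

$$-\alpha_j(e)|\phi(v)-\phi(u)|^2=-\alpha_j(e)\,|e\nabla\phi+\bar e\,\bar\nabla\phi|^2 .$$

So (9) holds for $\Delta^c$. The triangle matrices are those of $\Delta$, for which $p_j=q_j=0$. The chord matrices are given by

$$\nu_j=\tfrac14\alpha_j(e)e^2,\qquad p_j=q_j=-\tfrac14\alpha_j(e)|e|^2 .$$

Substituting in (10) and using $\operatorname{Re}(X^2)+|X|^2=2(\operatorname{Re}X)^2$ gives (2).

These are the "curvature defect" terms of [DS]. The curvature of a triangle is defined there as $2\pi-\sum_e(\pi-2\theta(e))$. It equals $\sum_e(\theta_s-\theta_n)$ over the counterclockwise sides, because $\sum_e\theta_n=\pi/2$. A chord therefore carries opposite curvatures $\mp2\theta_n$ on its two sides, and $\alpha_j(e)$ vanishes when this dipole does.

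**The anomaly occurs.** Let $\Gamma$ be the regular hexagonal tiling. Let $F_1$ move one vertex $v$ of a hexagon radially outward at unit speed. The circumdisc of the hexagon stays empty, so its other five vertices form a face. Hence the segment $e$ joining the two neighbours of $v$ in that hexagon is a chord of $T$. We have $|\theta_n(e)|=\pi/6$, and the angle at $v$ decreases at a nonzero rate. So $\alpha_1(e)>0$.

The vector $e$ is a period of $\Gamma$. Let $F_2$ be the translate of $F_1$ by $Ne$, and let $N\to\infty$.

The sum $\sum_fA(f)\bar\nabla F_j(f)$ is the integral of $\bar\partial$ of a compactly supported Lipschitz function, so it is 0. Replacing each denominator by $(Ne)^4$ then shows that the right side of (1) and the first line of (2) are $O(N^{-5})$. The terms in the second line of (2) all have the same sign. Keeping only the pair $e,\ e+Ne$ of translated chords, we obtain

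$$\partial_1\partial_2L_{\Delta^c}\le-\frac{\alpha_1(e)^2}{4\pi^2N^4}+O(N^{-5}).$$

So (1) fails for $\Delta^c$. ∎

## 6. Proof of Theorem 2

We use the circumradius bound for linear interpolation (compare [KT] and [DS, Lemma 1]), which has a short proof. Let $\phi$ be real, with Hessian of norm at most $H$, and let $f$ be a triangle of circumradius 1. Let $\zeta$ be $\phi$ minus its affine interpolant on $f$. Let $\lambda$ be the length of the longest side and $\beta$ the opposite angle.

Since $\zeta$ vanishes at the three vertices, Taylor's formula bounds its derivatives at the vertex of $\beta$, along the two sides there, by $\lambda H/2$. So at that vertex $|\operatorname{grad}\zeta|\le\lambda H/\sin\beta=2H$. Hence $|\operatorname{grad}\zeta|\le4H$ on $f$.

The Hessian of $F_{j,\ell}$ is $O(1/\ell)$. Applying the bound to its real and imaginary parts gives

$$D_fF_{j,\ell}=\big(\partial F_j(x),\bar\partial F_j(x)\big)^{\mathsf T}+O(1/\ell)\qquad\text{for all }x\in f/\ell. \tag{11}$$

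Here and below the constants depend only on $F_1$ and $F_2$.

For large $\ell$, Theorem 1(b) applies. The triangles in (1) have total area $O(\ell^2)$, and the distances $|z_f-z_g|$ are of order $\ell$. So the error terms sum to $O(\ell^4\cdot\ell^{-5})$.

In the main sum, $A(f)A(g)/(z_f-z_g)^4$ is unchanged when the plane is scaled by $1/\ell$. The triangles $f/\ell$ tile the plane, and each lies within $1/\ell$ of $z_f/\ell$. By (11), the main sum is the integral of a step function that differs by $O(1/\ell)$ from

$$-\frac2{\pi^2}\operatorname{Re}\frac{\bar\partial F_1(x)\,\bar\partial F_2(y)}{(x-y)^4}.$$

Both functions vanish outside a fixed bounded set. Integrating proves the theorem. ∎
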